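\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{note}[theorem]{Note}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\End{{\mathrm{End}}}
\newcommand\Hom{{\mathrm{Hom}}}
\newcommand\ind{{\mathrm{ind}}}
\newcommand\Irr{{\mathrm{Irr}}}
\newcommand\al{{\alpha}}
\newcommand\be{{\beta}}
\newcommand\ga{{\gamma}}
\newcommand\de{{\delta}}
\newcommand\lm{{\lambda}}

\begin{document}

\title{Decomposition of basic modules of arbitrary McLain groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szechtman, Herman and Izadi decomposed the basic modules of a McLain group $M(\Lambda,\leq,R)$ when $R$ is finite, $\geq$ is a well-order and the ground field is a splitting field. We remove all three hypotheses, and we also allow partial orders and infinite basic sets. Induction from the stabilizer of the defining linear character is shown to be an equivalence of categories preserving submodule lattices. A basic module is either completely reducible of finite length or has no irreducible submodule, and we determine which case occurs. The proofs take place in adjoint groups of radical rings. For $U_n(q)$, we show that the number of constituents of a given degree of a basic module need not be a polynomial in $q$, even for large primes in a residue class. This disproves a conjecture of Marberg.
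\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a set partially ordered by $\leq$ and let $R$ be a ring with $1\neq0$. The unitriangular $\Lambda\times\Lambda$ matrices over $R$ with finitely many non-zero entries off the diagonal form the group $M=M(\Lambda,\leq,R)$, named after McLain \cite{M}. A chain of $n$ elements and the field $R=F_q$ give the group $U_n(q)$. The purpose of this paper is to decompose the basic modules of $M$ over a field $F$, with no restriction on $\Lambda$, $R$ or $F$. We first review what is known.

The basic characters, or supercharacters, of $U_n(q)$ are due to Andr\'e \cite{A}. Each is induced from a linear character $\lm$ of a subgroup $H$, and Andr\'e \cite{A2} proved that its constituents are induced from those of $\ind_H^I\lm$, where $I$ is the stabilizer of $\lm$. Supercharacters were extended to finite algebra groups by Diaconis and Isaacs \cite{DI}, and the reduction to $I$ was extended to adjoint groups of finite radical rings by Andr\'e and Nicol\'as \cite{AN}. Further information on the constituents for $U_n(q)$ is found in Marberg \cite{Ma}, Le \cite{Le} and Dipper and Guo \cite{DG}.

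For infinite groups, a module whose endomorphisms are all scalar may be reducible, so intertwining numbers no longer settle the matter. Beloshapka and Gorchinskiy \cite{BG} overcame this difficulty for finitely generated nilpotent groups. Andr\'e and Lochon \cite{AL} treat countable algebra groups in the different setting of unitary representations. The work closest to ours is that of Szechtman, Herman and Izadi \cite{SHI}, who defined a basic module $V(D,f)$ of $M$ for every finite basic set $D$ when $\leq$ is total. Their main result \cite[Theorem 1.1]{SHI} establishes Andr\'e's decomposition provided $R$ is finite, $F$ is a splitting field for $I$ over $\lm$, and $\Lambda$ is well-ordered by $\geq$. Their proof climbs from $I$ to $M$ along an ascending series with finite factors. For orders such as that of $\Q$ there need be no such series, as $I$ may be self-normalizing \cite[Note 8.9]{SHI}.

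A second line of work counts the constituents. Given a basic set $D$ for $U_n(q)$, let $N_{D,e}(q)$ be the number of non-isomorphic irreducible constituents of dimension $q^e$ of the complex module $V(D,f)$; it does not depend on $f$. Marberg \cite[Conjecture 1.2]{Ma} conjectured that $N_{D,e}(q)$ is an integer polynomial in $q$, and verified this for $n\leq13$. His conjecture would imply those of Lehrer and Higman on the number of irreducible characters of $U_n(q)$. Halasi and P\'alfy \cite{HP} showed that the analogue of Higman's conjecture fails for general pattern groups, and Pak and Soffer \cite{PS} located one such group in a recursion for the class number of $U_{59}(q)$.

To state our results, set $\Phi=\{(\al,\be)\in\Lambda\times\Lambda\,|\,\al<\be\}$. A subset $D$ of $\Phi$, \emph{finite or infinite}, is \emph{basic} if it has at most one element in each row and in each column. Let $f$ assign to each $(\al,\be)\in D$ a homomorphism $f_{\al\be}:R^+\to F^*$ that is \emph{right primitive}, meaning that its kernel contains no non-zero right ideal. Put
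$$
\Gamma=\Phi\setminus\{(\al,\ga)\,|\,\al<\ga<\be\text{ for some }(\al,\be)\in D\},
$$
$$
\Omega=\{(\al,\ga)\,|\,\al<\ga<\be<\de\text{ for some }(\al,\be),(\ga,\de)\in D\}.
$$
Let $H$ (resp. $I$) consist of all $1+x\in M$ with $x$ supported on $\Gamma$ (resp. $\Gamma\cup\Omega$). Let $W$ be the 1-dimensional $H$-module affording
$$
\lm(1+x)=\prod_{(\al,\be)\in D}f_{\al\be}(x_{\al\be}),
$$
and define $V(D,f)=\ind_H^M W$. When $\leq$ is total and $D$ is finite, this is the module of \cite{SHI}, by \cite[Theorem 5.4]{SHI}. We write $(X,Y)_G=\dim_F\Hom_G(X,Y)$.

\begin{theorem}\label{main}
Let $\Lambda$, $R$, $F$ and $(D,f)$ be arbitrary.

(a) The functor $\ind_I^M$ is an equivalence from the category of $I$-modules on which $H$ acts via $\lm$ to the category of $M$-modules generated by vectors on which $H$ acts via $\lm$. For any such $I$-module $U$, every submodule of $\ind_I^M U$ is induced from a unique submodule of $U$. In particular, $V(D,f)$ and $\ind_H^I W$ have isomorphic submodule lattices and isomorphic endomorphism algebras.

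(b) Suppose that $\Omega$ is empty, or that $R$ and $\Omega$ are both finite. Then there are finitely many irreducible $I$-modules $V_1,\dots,V_t$ lying over $\lm$, up to isomorphism. The $M$-modules $\ind_I^M V_i$ are irreducible and pairwise non-isomorphic, and
$$
V(D,f)\cong m_1\,\ind_I^M V_1\oplus\cdots\oplus m_t\,\ind_I^M V_t,\qquad
m_i=\frac{\dim V_i}{(V_i,V_i)_I}.
$$
Moreover, $(\ind_I^M V_i,V(D,f))_M=\dim V_i$.

(c) In every other case, $V(D,f)$ has no irreducible submodule.
\end{theorem}

Part (b) contains \cite[Theorem 1.1]{SHI}, and part (c) shows that its hypothesis cannot be weakened. In the situation of (c), part (a) still describes all irreducible subquotients in terms of $I$.

We prove Theorem \ref{main} for the adjoint group $G=1+J$ of a locally nilpotent ring $J$ and a suitable character of $J^+$; for (a) and (b) any radical ring will do. The setting is laid out in \S\ref{adj} and \S\ref{bas}. The main step, in \S\ref{mac}, is that the left ideals of $FG$ defining our modules become ideals of the \emph{commutative} group algebra $F[J^+]$. The Chinese remainder theorem then yields elements of $FG$ that separate the summands of an induced module, with no finiteness assumption. Part (c) rests on \S\ref{too}. In \S\ref{dec} we assemble the proof and answer in the negative a question on splitting fields left open in \cite[Note 8.6]{SHI}.

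The last two sections concern the number of summands of each degree in Theorem \ref{main}(b), in the classical case.

\begin{theorem}\label{main2}
There exist $n$, a basic set $D$ for $U_n(q)$ and an integer $e$ with the following property. For every $d\geq1$, no rational function of $p$ agrees with $N_{D,e}(p)$ at all but finitely many primes $p\equiv1\pmod d$. In particular, Marberg's conjecture is false, and it remains false in large characteristic.
\end{theorem}

The proof produces a finite list of pairs $(D,e)$, one of which has this property. It does not decide the conjectures of Higman and Lehrer, which involve a sum over all $D$.

\section{Adjoint groups of radical rings}\label{adj}

Modules are left modules of any dimension over $F$, and $\ind_H^G=FG\otimes_{FH}-$. Throughout \S\S\ref{adj}--\ref{dec}, $J$ is a radical ring, so that $G=1+J$ is a group. A \emph{character} of $J$ is a homomorphism $\theta:J^+\to F^*$. As in the finite case \cite{DI,AN}, we put
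$$
L=L_\theta=\{x\in J\,|\,\theta(xJ)=1\},\qquad S=\{x\in J\,|\,\theta(xL)=1\}.
$$
Then $L$ is a right ideal of $J$ contained in $S$, and
\begin{equation}\label{right}
Lg=L,\qquad\theta(lg)=\theta(l),\qquad l\in L,\ g\in G.
\end{equation}
Since $(1+l)^{-1}=1-l(1+l)^{-1}$, the set $H=1+L$ is a subgroup of $G$. Its right cosets are $Hg=g+L$, and $\lm(1+l)=\theta(l)$ is a linear character of $H$. Let $W$ afford $\lm$ and set $V_\theta=\ind_H^G W$. A vector of a $G$-module is a \emph{$\theta$-vector} if $H$ acts on it via $\lm$.

Write $\theta\sim\theta'$ if $L_\theta=L_{\theta'}$ and $\theta,\theta'$ agree on this set. The action of $G$ on characters given by ${}^g\theta(x)=\theta(g^{-1}xg)$ preserves $\sim$. By (\ref{right}),
\begin{equation}\label{conj}
L_{{}^g\theta}=gLg^{-1}=gL,\qquad {}^g\theta(gl)=\theta(l),\qquad l\in L.
\end{equation}
If $v$ is a $\theta$-vector then $gv$ is a ${}^g\theta$-vector. The stabilizer of the pair $(H,\lm)$ is
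$$
I=\{g\in G\,|\,{}^g\theta\sim\theta\}.
$$

\begin{definition}
We call $\theta$ \emph{admissible} if for every $x\in J\setminus L$ there is $y\in J$ such that $xy\in L$ and $\theta(xy)\neq1$.
\end{definition}

Conjugates of admissible characters are clearly admissible.

\begin{lemma}\label{nilp}
If $J$ is nilpotent then every character of $J$ is admissible.
\end{lemma}

\begin{proof}
Given $x\notin L$, take the largest $k\geq1$ such that $\theta(xy)\neq1$ for some $y\in J^k$. Then $xy\in L$.
\end{proof}

\begin{lemma}\label{rigid}
If $\theta$ and $\theta'$ are admissible and agree on $L_\theta\cap L_{\theta'}$, then $\theta\sim\theta'$.
\end{lemma}

\begin{proof}
Suppose $x\in L_{\theta'}\setminus L_\theta$, and choose $y$ with $xy\in L_\theta$ and $\theta(xy)\neq1$. As $x\in L_{\theta'}$, we have $xy\in L_{\theta'}$ and $\theta'(xy)=1$, a contradiction. Thus $L_{\theta'}\subseteq L_\theta$, and equality follows by symmetry.
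\end{proof}

\begin{prop}\label{stab}
Let $\theta$ be admissible. Then $S$ is a subring of $J$, $L$ is an ideal of $S$, and $I=1+S$.
\end{prop}

\begin{proof}
If $x\in S$ then $\theta(xLJ)\subseteq\theta(xL)=1$, so $xL\subseteq L$. This gives the first two assertions. By (\ref{conj}), $g=1+x$ lies in $I$ if and only if $gL=L$ and $\theta(gl)=\theta(l)$ for all $l\in L$. The latter condition says $x\in S$. Conversely, if $x\in S$ then $gL\subseteq L$, and $\theta$, ${}^g\theta$ agree on $gL=L\cap gL$. Hence $g\in I$ by Lemma \ref{rigid}.
\end{proof}

\begin{notation}
For $\theta$ admissible, let $C=S/L$, and let $E$ be the quotient of $FI$ by the left ideal generated by all $h-\lm(h)$, $h\in H$.
\end{notation}

This left ideal is two-sided, because $I$ stabilizes $(H,\lm)$. Thus $E$ is an algebra, and $E$-modules are the same as $I$-modules on which $H$ acts via $\lm$. We have
\begin{equation}\label{reg}
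E\cong\ind_H^I W,\qquad V_\theta\cong\ind_I^G E.
\end{equation}
For $x\in S$, let $u_x$ be the image of $\theta(x)^{-1}(1+x)$ in $E$. By (\ref{right}), $u_x$ depends only on the class of $x$ in $C$. The $u_x$, $x\in C$, form a basis of $E$, and
\begin{equation}\label{twist}
u_xu_y=\theta(xy)\,u_{x+y+xy}.
\end{equation}
Here $\theta(xy)$ is computed from any representatives in $S$. So $E$ is a twisted group algebra of $I/H\cong1+C$. For $U_n(q)$, this is a reformulation of Marberg's crossing algebra \cite{Ma}.

\section{Basic modules}\label{bas}

In this section $J=\bigoplus_{(\al,\be)\in\Phi}Re_{\al\be}$, with the usual matrix multiplication, so that $G=M$. Finitely many elements of $J$ involve only finitely many indices, so $J$ is locally nilpotent.

\begin{lemma}\label{acc}
Let $\theta$ be a character of $J$. Suppose that for each $\al\in\Lambda$ the set $\Lambda_\al=\{\be>\al\,|\,\theta(Re_{\al\be})\neq1\}$ has no infinite ascending chain. Then $\theta$ is admissible.
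\end{lemma}

\begin{proof}
Let $x\notin L$. Consider the set of all $\be$ such that $\theta(xy)\neq1$ for some $y\in J$ supported on column $\be$. It is non-empty, and lies in the union of the $\Lambda_\al$ over the finitely many non-zero rows $\al$ of $x$. Hence it has a maximal element $\be$. Let $y$ correspond to $\be$. Any product $y\,re_{\ga\de}$ is either $0$ or is supported on a column $\de>\be$. Therefore $\theta(xy\,re_{\ga\de})=1$, which means $xy\in L$.
\end{proof}

\begin{prop}\label{basic}
The character $\theta(x)=\prod_{(\al,\be)\in D}f_{\al\be}(x_{\al\be})$ is admissible. The sets $L$ and $S$ consist of the elements of $J$ supported on $\Gamma$ and $\Gamma\cup\Omega$, respectively. Thus $H$, $I$ and $\lm$ are as in the Introduction, $V_\theta=V(D,f)$, and $C^+\cong\bigoplus_\Omega R^+$.
\end{prop}

\begin{proof}
Lemma \ref{acc} applies, as $|\Lambda_\al|\leq1$. Let $(\ga,\be)\in\Phi$ and $r\in R$. If there is $\al<\ga$ with $(\al,\be)\in D$ then
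$$
\theta(x\,re_{\ga\be})=f_{\al\be}(x_{\al\ga}r),
$$
and otherwise the left hand side is $1$. By right primitivity, the right hand side equals $1$ for all $r$ exactly when $x_{\al\ga}=0$. Letting $(\ga,\be)$ run through $\Phi$, we obtain the description of $L$. Letting it run through $\Gamma$, we see that $x\in S$ if and only if $x_{\al\ga}=0$ whenever $(\al,\be)\in D$, $\al<\ga<\be$ and $(\ga,\be)\in\Gamma$. For such $\al<\ga<\be$, the condition $(\ga,\be)\notin\Gamma$ is equivalent to $(\al,\ga)\in\Omega$.
\end{proof}

\begin{lemma}\label{nonconj}
Let $\theta,\theta'$ be the characters attached to $(D,f),(D',f')$. If $\theta'\sim{}^g\theta$ for some $g\in M$, then $(D,f)=(D',f')$.
\end{lemma}

\begin{proof}
Let $(\al,\be)\in D\subseteq\Gamma$. By (\ref{conj}), $\theta'(g\,re_{\al\be})=f_{\al\be}(r)$ for all $r\in R$. The matrix $g\,re_{\al\be}$ is supported on positions $(\ga,\be)$ with $\ga\leq\al$, and has entry $r$ at $(\al,\be)$. As $f_{\al\be}\neq1$, there is $(\al',\be)\in D'$ with $\al'\leq\al$. Exchanging the two pairs gives $\al\leq\al'$. Hence $D=D'$, and the same equation now gives $f=f'$.
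\end{proof}

\section{Mackey theory for adjoint groups}\label{mac}

We return to an arbitrary radical ring $J$. Comparing functions on $G$ with functions on $J^+$ is the basis of supercharacter theory \cite{DI,AL}. The next result uses the multiplication of $F[J^+]$ as a substitute for averaging over $H$.

\begin{prop}\label{sep}
Let $\theta_0,\dots,\theta_k$ be characters of $J$. Suppose that for each $i\geq1$ there is $l_i\in L_{\theta_0}\cap L_{\theta_i}$ such that $\theta_0(l_i)\neq\theta_i(l_i)$. Then there is $a\in FG$ which, in every $G$-module, fixes all $\theta_0$-vectors and annihilates all $\theta_i$-vectors, $1\leq i\leq k$.
\end{prop}

\begin{proof}
Let $A=F[J^+]$, with basis $[x]$, $x\in J$, and product $[x][y]=[x+y]$. Define a linear bijection $\Psi:FG\to A$ by
$$
\Psi(g^{-1})=[1-g],\qquad g\in G.
$$
Note that $\Psi(1)=1$. Given a character $\theta$, let $\mathfrak a_\theta$ be the span of all
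$$
(hg)^{-1}-\lm(h)^{-1}g^{-1},\qquad g\in G,\ h=1+l\in H.
$$
These elements annihilate all $\theta$-vectors. By (\ref{right}), $\Psi$ sends the displayed element to
$$
[1-g]\,\big([-lg]-\theta(-lg)\big).
$$
Here $1-g$ runs through $J$ and, for fixed $g$, $-lg$ runs through $L_\theta$. Thus $\Psi(\mathfrak a_\theta)$ is the \emph{ideal} of $A$ generated by all $[l]-\theta(l)$, $l\in L_\theta$. Define $a$ by
$$
\Psi(a)=\prod_{i=1}^k\frac{[l_i]-\theta_i(l_i)}{\theta_0(l_i)-\theta_i(l_i)}.
$$
The $i$th factor lies in $\Psi(\mathfrak a_{\theta_i})$ and is congruent to $1$ modulo $\Psi(\mathfrak a_{\theta_0})$. Hence $a\in\mathfrak a_{\theta_i}$ for all $i\geq1$, and $a-1\in\mathfrak a_{\theta_0}$.
\end{proof}

\begin{theorem}\label{equiv}
Let $\theta$ be admissible and let $U,U'$ be $E$-modules. Then

(a) The space of $\theta$-vectors of $\ind_I^G U$ is $U$.

(b) Every submodule $Y$ of $\ind_I^G U$ equals $\ind_I^G(Y\cap U)$.

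(c) Induction is a bijection $\Hom_I(U,U')\to\Hom_G(\ind_I^G U,\ind_I^G U')$.

(d) A $G$-module is generated by $\theta$-vectors if and only if it is induced from an $E$-module.
\end{theorem}

\begin{proof}
Write $v\in\ind_I^G U$ as $v=v_0+g_1v_1+\cdots+g_kv_k$, with $v_i\in U$ and $g_i\notin I$. Each $g_iv_i$ is a ${}^{g_i}\theta$-vector, and ${}^{g_i}\theta\not\sim\theta$. By Lemma \ref{rigid} and Proposition \ref{sep}, there is $a\in FG$ that fixes all $\theta$-vectors and satisfies $av=v_0$.

(a) If $v$ is a $\theta$-vector then $v=av=v_0$.

(b) If $v\in Y$ then $v_0=av\in Y$. Applying this to $g^{-1}v$, we see that the component of $v$ in $gU$ lies in $g(Y\cap U)$, for every $g\in G$.

(c) By Frobenius reciprocity the second space is $\Hom_I(U,\ind_I^G U')$, and by (a) every such map has image in $U'$.

(d) A module generated by $\theta$-vectors is a quotient of a direct sum of copies of $V_\theta$, that is, of a module induced from a free $E$-module. Now use (b) and the exactness of induction. The converse is clear.
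\end{proof}

\begin{cor}\label{disj}
Let $\theta,\theta'$ be admissible. Then $V_\theta$ and $V_{\theta'}$ have a common non-zero subquotient if and only if $\theta'\sim{}^g\theta$ for some $g\in G$, in which case $V_\theta\cong V_{\theta'}$. In particular, distinct basic modules have no common non-zero subquotient.
\end{cor}

\begin{proof}
Conjugate pairs $(H,\lm)$ induce isomorphic modules. Conversely, by Theorem \ref{equiv}(b) applied to both characters, a common non-zero subquotient has the form $\ind_I^G U$ and contains a $\theta'$-vector $v\neq0$. Now $v$ is a finite sum of ${}^{g_i}\theta$-vectors. If $\theta'\not\sim{}^{g_i}\theta$ for all $i$, then Lemma \ref{rigid} and Proposition \ref{sep} give $a\in FG$ with $v=av=0$, which is absurd. For the last assertion use Lemma \ref{nonconj}.
\end{proof}

\begin{exa}
Admissibility cannot be omitted from Theorem \ref{equiv}, even for McLain groups. Take $\Lambda=\{1,2,\dots\}$, $R=F_2$, $F=\mathbb C$ and $\theta(x)=(-1)^{\sum_n x_{1n}}$. Since $\theta(xe_{k,k+1})=(-1)^{x_{1k}}$ for $k\geq2$, both $L$ and $S$ consist of the matrices with zero first row. By (\ref{conj}), $I\subseteq1+S$, so $I=H$. But $\lm$ is trivial, so $\ind_I^M W$ is an infinite dimensional permutation module, and hence reducible.
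\end{exa}

\section{Tools required to study complete reducibility}\label{too}

In this section $\theta$ is admissible. For a subset $B$ of $C$, let $E_B$ be the span of all $u_x$, $x\in B$. If $1+B\leq1+B'$ are subgroups of $1+C$, then $E_{B'}$ is free of rank $[1+B':1+B]$ over its subalgebra $E_B$, on either side. This applies to all nil subrings $B\subseteq B'$.

\begin{lemma}\label{roots}
If $C^+$ has an element of finite order $n$, then $F^*$ has an element of order $n$. In particular, $\mathrm{char}(F)\nmid n$.
\end{lemma}

\begin{proof}
The map sending $x$ to $y\mapsto\theta(xy)$ embeds $C^+$ in $\Hom(J^+,F^*)$. A homomorphism of order $n$ into $F^*$ has a cyclic image of order $n$.
\end{proof}

\begin{lemma}\label{cube}
A finite nilpotent ring $B$ has an ideal $N$ such that $N^3=0$ and $|B|\leq|N|^{2|N|+1}$.
\end{lemma}

\begin{proof}
Choose an ideal $N$ maximal subject to $N^3=0$, and consider the ideal $Z=\{x\in B\,|\,xN=Nx=0\}$. Suppose $Z\not\subseteq N$. As $B$ is nilpotent, there is $x\in Z\setminus N$ with $Bx+xB\subseteq N$. Then $x^3\in xN=0$, so $N+\Z x$ is a larger ideal with zero cube. Hence $Z\subseteq N$. Left and right multiplication embed the additive group $B/Z$ in $\End(N^+)\times\End(N^+)$, and the bound follows.
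\end{proof}

\begin{lemma}\label{small}
Let $N$ be a finite subring of $C$ with $N^3=0$. Then every irreducible $E_N$-module $U$ has dimension at most $6\sqrt{|N|}$.
\end{lemma}

\begin{proof}
Let $n$ be the exponent of $N^+$ and put $m=6n$. Let $x\in S$ represent an element of $N$, so that $nx,x^3\in L$. Since $n$ divides $\binom m2$ and $\binom m3$, we have $(1+x)^m\in1+mx+LJ$. Thus $(1+x)^m$ is an element of $H$ on which $\lm$ takes the value $\theta(x)^m$, that is, $u_x^m=1$. Moreover, $\theta(xy)^n=1$ for $x,y\in N$. By (\ref{twist}), the elements $\zeta u_x$, where $\zeta\in F$, $\zeta^n=1$ and $x\in N$, form a finite group of exponent dividing $m$ which spans $E_N$.

Let $K$ be the splitting field of $t^m-1$ over $F$. By Lemma \ref{roots}, $[K:F]\leq6$. By Brauer's theorem, $K$ is a splitting field for every finite group of exponent dividing $m$. Hence an irreducible submodule $U'$ of $K\otimes U$ is absolutely irreducible, and $(\dim_KU')^2\leq\dim E_N=|N|$. As an $E_N$-module, $U'$ is a sum of copies of $U$. Therefore $\dim_FU\leq6\dim_KU'$.
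\end{proof}

\begin{theorem}\label{socle}
(a) If $C$ is finite then $E$ is a semisimple algebra.

(b) If $C$ is infinite and locally nilpotent then $E$ has no minimal left ideal.
\end{theorem}

\begin{proof}
(a) By Lemma \ref{roots}, $\mathrm{char}(F)\nmid|C|$, so Maschke's theorem for twisted group algebras applies.

(b) Suppose $Ea$ is a minimal left ideal, and let $B_0$ be a finitely generated subring of $C$ with $a\in E_{B_0}$. For any subring $B\supseteq B_0$, freeness gives $Ea\cong E\otimes_{E_B}E_Ba$, and it follows that $E_Ba$ is an irreducible $E_B$-module.

\noindent{\sc Case 1.} Some finitely generated subring $B\supseteq B_0$ is infinite. The subgroups $1+B^i$ form a central series with finitely generated factors, so $1+B$ is an infinite, finitely generated, nilpotent group. It therefore has a non-trivial, torsion-free, normal subgroup $1+T$ of finite index. By Clifford's theorem for normal subgroups of finite index, $E_Ba$ has an irreducible $E_T$-submodule. As $E_B$ is free over $E_T$, we deduce that $E_T$ has a minimal left ideal.

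On the other hand, a torsion-free nilpotent group is orderable. Comparing highest and lowest terms shows that $E_T$ is a domain in which $1+u_x$ is not a unit for $0\neq x\in T$. This is a contradiction, since a domain with a minimal left ideal is a division ring.

\noindent{\sc Case 2.} Every finitely generated subring $B\supseteq B_0$ is finite. Take such a $B$, and let $N$ be as in Lemma \ref{cube}. The irreducible module $E_Ba$ is a quotient of $E_B\otimes_{E_N}U$ for some irreducible $E_N$-module $U$. It is also isomorphic to $E_B\otimes_{E_{B_0}}E_{B_0}a$. By Lemma \ref{small},
$$
\frac{|B|}{|B_0|}\leq\dim E_Ba\leq\frac{|B|}{|N|}\cdot6\sqrt{|N|}.
$$
Thus $|N|\leq36|B_0|^2$, and Lemma \ref{cube} bounds $|B|$ in terms of $|B_0|$. This is impossible, as $C$ is infinite.
\end{proof}

\section{Decomposition of a basic module}\label{dec}

\begin{theorem}\label{general}
Let $\theta$ be an admissible character of a radical ring $J$.

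(a) Suppose $[I:H]$ is finite, and let $V_1,\dots,V_t$ represent the irreducible $E$-modules. Then the $\ind_I^G V_i$ are irreducible and pairwise non-isomorphic, and
$$
\ind_H^I W\cong\bigoplus_i m_iV_i,\qquad V_\theta\cong\bigoplus_i m_i\,\ind_I^G V_i,
$$
where $m_i(V_i,V_i)_I=\dim V_i=(\ind_I^G V_i,V_\theta)_G$.

(b) Suppose $[I:H]$ is infinite and $J$ is locally nilpotent. Then $V_\theta$ has no irreducible submodule.
\end{theorem}

\begin{proof}
(a) By Theorem \ref{socle}(a), $E\cong\bigoplus m_iV_i$, and $\dim V_i=(E,V_i)_I=m_i(V_i,V_i)_I$. Now use (\ref{reg}) and parts (b) and (c) of Theorem \ref{equiv}.

(b) By (\ref{reg}) and Theorem \ref{equiv}(b), an irreducible submodule of $V_\theta$ is induced from a minimal left ideal of $E$. There is none, by Theorem \ref{socle}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $I$ stabilizes $(H,\lm)$, the irreducible $I$-modules lying over $\lm$ are the irreducible $E$-modules. By Proposition \ref{basic}, $[I:H]$ is finite exactly under the hypothesis of part (b). Apply Theorems \ref{equiv} and \ref{general}.
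\end{proof}

\begin{note}
By Lemmas \ref{nilp} and \ref{acc}, Theorems \ref{equiv} and \ref{general} apply to \emph{every} character of $J$ if $J$ is nilpotent, or if $G=M$ and $\Lambda$ has no infinite ascending chain. In these cases no primitivity assumption is needed.
\end{note}

The criteria of \cite[Theorems 8.3 and 8.21]{SHI} now take the following unrestricted form.

\begin{cor}
$V(D,f)$ is irreducible if and only if $\Omega=\emptyset$. It is a direct sum of pairwise non-isomorphic irreducible modules if and only if $[I:H]$ is finite and there are no $(\al,\ga),(\ga,\de)\in\Omega$ with $(\al,\de)\in\Omega\cup D$.
\end{cor}

\begin{proof}
By Theorem \ref{main} we may assume that $[I:H]$ is finite. The two properties then mean that $E$ is a division ring, or a product of division rings, respectively. For $(\al,\ga)\in\Omega$, the $u_{re_{\al\ga}}$ span a copy of $F[R^+]$, which is spanned by idempotents by Lemma \ref{roots}. These subalgebras generate $E$. Thus $E$ is a division ring if and only if $E=F$, and it is a product of division rings if and only if it is commutative. By (\ref{twist}), the only generators that can fail to commute are of the form $u_{re_{\al\ga}}$, $u_{se_{\ga\de}}$. These commute for all $r,s$ exactly when $Re_{\al\de}\subseteq L\cap\ker\theta$, that is, when $(\al,\de)\notin\Omega\cup D$.
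\end{proof}

It is suggested in \cite[Note 8.6]{SHI} that $(V_i,V_i)_I=1$ for all $i$ whenever $F$ is a splitting field for $I/H$. This is not so. The basic set below is the one behind the known non-real characters of $U_{13}(2)$ (see \cite{IK,Ma2}); the point here is that $\Q$ splits $I/H$.

\begin{exa}
Let $M=U_{13}(2)$, $F=\Q$ and
$$
D=\{(1,5),(2,6),(3,10),(4,11),(5,7),(6,8),(7,9),(8,12),(9,13)\}.
$$
Then $\Q$ is a splitting field for $I/H$, but $(V_i,V_i)_I>1$ for some $i$.
\end{exa}

\begin{proof}
Listing $\Omega$, we find $C=N\oplus B$, where
$$
N=\langle e_{13},e_{14},e_{23},e_{24},e_{38},e_{39},e_{48},e_{49}\rangle,\quad
B=\langle e_{12},e_{34},e_{89},e_{25},e_{56},e_{67},e_{78}\rangle.
$$
In $C$, the subspace $N$ is an ideal and $N^2=B^2=0$. Thus $I/H=(1+N)\rtimes(1+B)$, where both factors are elementary abelian 2-groups. By the method of little groups \cite[\S8.2]{Se}, each of its complex irreducible modules is induced from a linear character with values $\pm1$. This proves the first assertion.

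The cocycle in (\ref{twist}) is trivial when either argument lies in $N$. Consider the linear character $\nu(u_x)=(-1)^{x_{13}+x_{24}+x_{38}+x_{49}}$ of $E_N$. Conjugation by $u_b$, $b\in B$, changes the exponent by $(b_{12}+b_{34})x_{23}+(b_{34}+b_{89})x_{48}$. So the stabilizer $B'$ of $\nu$ in $B$ has basis
$$
y_1=e_{12}+e_{34}+e_{89},\quad y_2=e_{25},\quad y_3=e_{56},\quad y_4=e_{67},\quad y_5=e_{78}.
$$
We have $\theta(y_iy_j)=-1$ exactly when $j\equiv i+1\pmod5$. Hence, for $z=y_1+\cdots+y_5$, the element $u_z$ commutes with every $u_{y_i}$, and $u_z^2=(-1)^5=-1$. Let $V$ be an irreducible $E$-module whose $\nu$-eigenspace $V_\nu$ is not zero. Then $u_z$ acts on $V_\nu$ as an $E_{N+B'}$-endomorphism. By Clifford's theorem $V$ is induced from $V_\nu$, so $\End_I(V)$ contains a square root of $-1$.
\end{proof}

\section{Preparation for counting constituents}

From now on $F=\mathbb C$ and $R=F_q$, where $q$ varies. For a finite nilpotent $F_q$-algebra $A$, let $n_e(A)$ be the number of irreducible characters of $1+A$ of degree $q^e$.

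\begin{notation}
Let $\mathcal N$ be the set of all functions on prime powers of the form $\sum_i c_i(q)N_{D_i,e_i}(q)$. Here the sum is finite, the $D_i$ are basic sets for unitriangular groups of any sizes, and the $c_i$ are rational functions with no poles at integers $\geq2$.
\end{notation}

A finite poset is \emph{two-dimensional} if its order is the intersection of two total orders, possibly equal. Any finite subset of $\mathbb R^2$ is two-dimensional under the coordinatewise order, as the two lexicographic orders show. Given a finite poset written as a disjoint union $P\cup K$, let $A(P,K)$ be the quotient of the algebra with basis $e_{ac}$, where $a<c$ in $P$, by the ideal spanned by those $e_{ac}$ such that $a<b<c$ for some $b\in K$.

The device of repeating a vertex and interpolating, used in the next proof, is inspired by the work of Belkale and Brosnan \cite{BB} on graph hypersurfaces.

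\begin{prop}\label{interp}
If $P\cup K$ is two-dimensional then $n_e(A(P,K))\in\mathcal N$ for all $e\geq0$.
\end{prop}

\begin{proof}
We use induction on $|K|$. Suppose $K=\emptyset$. Identify $P$ with $\{1,\dots,n\}$ by means of the first total order, and let $w(i)$ be the position of $i$ in the second. The basic set $D=\{(i,n+w(i))\,|\,1\leq i\leq n\}$ for $U_{2n}(q)$ has
$$
\Omega=\{(i,j)\,|\,i<j\leq n,\ w(i)<w(j)\}.
$$
The span of $\Omega$ is the algebra $A(P,\emptyset)$, and $\theta$ is trivial on it. So $E$ is the group algebra of $1+A(P,\emptyset)$. Since $[M:I]=q^c$ with $c$ independent of $q$, Theorem \ref{main} gives $n_e(A(P,\emptyset))=N_{D,c+e}(q)$.

Next let $b\in K$ and $m\geq1$. Replace $b$ by $b_1<\cdots<b_m$ in the first total order and by $b_m<\cdots<b_1$ in the second, so that the $b_i$ are pairwise incomparable. The inductive hypothesis applies to
$$
A_m=A(P\cup\{b_1,\dots,b_m\},K\setminus\{b\}).
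$$
Let $Z$ be the ideal of $A_m$ spanned by all $e_{ac}$ with $a,c\in P$ and $a<b<c$.

We claim that an irreducible module of $1+A_m$ on which $1+Z$ acts non-trivially has dimension at least $q^m$. Indeed, choose $a<b<c$ such that $1+F_qe_{ac}$ acts non-trivially, with the interval $[a,c]$ maximal. The commutator of $1+re_{ac}$ with a generator $1+se_{a'c'}$ is either trivial or belongs to a larger interval. So $1+F_qe_{ac}$ acts by scalars, via a non-trivial character. As $e_{ac}\neq0$, all $e_{ab_i}$ and $e_{b_ic}$ are non-zero, and together with $e_{ac}$ they give a Heisenberg subgroup of order $q^{2m+1}$. Its irreducible modules with non-trivial central character have dimension $q^m$. This proves the claim, whence
\begin{equation}\label{kill}
n_e(A_m/Z)=n_e(A_m)\in\mathcal N,\qquad m>e.
\end{equation}

Put $Q=1+A(P,K)$. The elements $e_{ab_i}$, $e_{b_ic}$, for all possible $a,c,i$, span an ideal of $A_m/Z$ with zero square, complemented by $A(P,K)$. Therefore $1+A_m/Z\cong T^m\rtimes Q$, where $T$ is an $F_qQ$-module that does not depend on $m$ and whose dimension $k$ does not depend on $q$. Identify the linear characters of $T^m$ with the $m$-tuples $\phi$ of vectors in the dual space $T^*$. The method of little groups gives
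$$
n_e(A_m/Z)=\sum_{\phi\in(T^*)^m}\frac{|\{\chi\in\Irr(Q_\phi)\,|\,[Q:Q_\phi]\chi(1)=q^e\}|}{[Q:Q_\phi]}.
$$
The stabilizer $Q_\phi$ depends only on the span of $\phi$, and a given $j$-dimensional subspace is spanned by $\prod_{0\leq i<j}(q^m-q^i)$ tuples. So, for each $q$, there is a polynomial $h_q$ of degree at most $k$ such that $n_e(A_m/Z)=h_q(q^m)$ for all $m$. Only $j=0$ contributes to $h_q(1)$, which therefore equals $n_e(A(P,K))$. By Lagrange interpolation,
$$
n_e(A(P,K))=\sum_m h_q(q^m)\prod_{m'\neq m}\frac{1-q^{m'}}{q^m-q^{m'}},
$$
where $m,m'$ run from $e+1$ to $e+k+1$. Now apply (\ref{kill}).
\end{proof}

\begin{notation}
For a finite simple graph $\mathcal G$, let $a_r(\mathcal G)$ be the number of alternating matrices of rank $2r$ over $F_q$, indexed by the vertices, whose non-zero entries are exactly those at adjacent pairs.
\end{notation}

\begin{lemma}\label{contract}
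Suppose a vertex $v$ of $\mathcal G$ has just two neighbours $v',v''$, and that these are non-adjacent and have no other common neighbour. Let $\mathcal G'$ be obtained by \emph{contracting at $v$}, that is, by merging $v,v',v''$ into one vertex. Then $a_{r+1}(\mathcal G)=(q-1)^2a_r(\mathcal G')$.
\end{lemma}

\begin{proof}
View the matrices as forms $\omega$ on the space with the vertices as a basis. Fix the two non-zero values $\omega(v,v')$ and $\omega(v,v'')$, and choose $c\neq0$ so that $z=v''-cv'$ is orthogonal to $v$. After replacing $v''$ by $z$, the only basis vector not orthogonal to $v$ is $v'$. Deleting $v$ and $v'$ therefore lowers the rank by 2. This sets up a bijection with the forms attached to $\mathcal G'$, where $z$ is the merged vertex.
\end{proof}

\begin{prop}\label{plane}
Let $\Delta$ be a simple graph on $\{1,\dots,n\}$ without isolated vertices, in which each vertex has at most two smaller and at most two larger neighbours. Then $a_r(\Delta)\in\mathcal N$ for all $r\geq0$.
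\end{prop}

\begin{proof}
We write edges as $(s,t)$ with $s<t$. Order $\mathbb R^2$ coordinatewise, so that an interval $[a,c]$ is a rectangle.

\noindent{\sc Step 1.} \emph{The set $P$.} For an edge $(s,t)$, put $X=100t-20$ if there is an edge $(s',t)$ with $s'<s$, and $X=100t-10$ otherwise. Put $Y=100s+20$ if there is an edge $(s,t')$ with $t'>t$, and $Y=100s+10$ otherwise. The \emph{track} of $(s,t)$ is the chain $c_0<\cdots<c_6$ given by
$$
c_0=(100s,100s),\qquad c_1=(100s+1,100s+1),
$$
$$
c_2=(X+1,Y+1),\qquad c_3=(X+2,Y+2),\qquad c_4=(X+3,Y+3),
$$
$$
c_5=(100t,100t),\qquad c_6=(100t+1,100t+1).
$$
Let $P$ be the union of all tracks. We call the pairs $(c_i,c_{i+1})$ \emph{links} and the pairs $(c_i,c_{i+2})$ \emph{double links}.

Attach to each vertex $s$ the horizontal strip $100s\leq y\leq100s+24$ and the vertical strip $100s-20\leq x\leq100s+1$. Each point of $P$ lies in one strip of each kind. On the track of $(s,t)$, the points $c_0,\dots,c_4$ lie in the horizontal strip of $s$, and $c_2,\dots,c_6$ lie in the vertical strip of $t$. By the choice of $X$ and $Y$, if the triples $\{c_2,c_3,c_4\}$ of two different edges share a strip, then no point of one is comparable to a point of the other. Hence
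\begin{equation}\label{chain}
\text{every chain of $P$ contained in a strip is contained in a track.}
\end{equation}

\noindent{\sc Step 2.} \emph{Marked points.} Write $\langle x,y\rangle=(x+\frac12,y+\frac12)$. For each edge $(s,t)$ define
$$
z_{13}=\langle X,Y+1\rangle,\qquad z_{14}=\langle X,Y+2\rangle,\qquad z_{24}=\langle X+1,Y+2\rangle,
$$
$$
z_{25}=\langle X+1,Y+3\rangle,\qquad z_{35}=\langle X+2,Y+3\rangle,
$$
$$
(z_{02},z_{03})=\begin{cases}(\langle100s,Y\rangle,\ \langle100s,Y+1\rangle)&\text{if }Y=100s+20,\\
(\langle X,100s\rangle,\ \langle X+1,100s\rangle)&\text{if }Y=100s+10,\end{cases}
$$
$$
(z_{46},z_{36})=\begin{cases}(\langle X+3,100t\rangle,\ \langle X+2,100t\rangle)&\text{if }X=100t-20,\\
(\langle100t,Y+3\rangle,\ \langle100t,Y+2\rangle)&\text{if }X=100t-10.\end{cases}
$$
Comparing coordinates along this track, we find
\begin{equation}\label{mark}
z_{ij}\in[c_k,c_l]\iff k\leq i\text{ and }j\leq l.
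\end{equation}
We claim that no $z_{ij}=(x,y)$ lies in the rectangle of a double link of another edge $\epsilon$. Each such rectangle lies in a strip of an endpoint of $\epsilon$, while $z_{ij}$ lies only in strips of $s$ or $t$. So we may assume that $\epsilon$ meets $\{s,t\}$. Let $X',Y'$ be the parameters of $\epsilon$. Each rectangle in question lies weakly below height $Y'+3$ or to the right of abscissa $X'$. There are six cases.

$\bullet$ $\epsilon=(s',s)$. The track of $\epsilon$ has all coordinates at most $100s+1$, whereas $x>X$ or $y>Y$.

$\bullet$ $\epsilon=(t,t')$. The track of $\epsilon$ has all coordinates at least $100t$, whereas $x<X+4$ or $y<Y+4$.

$\bullet$ $\epsilon=(s,t')$ with $t'<t$. Then $Y=100s+10$, so $x>X>100t'+1$.

$\bullet$ $\epsilon=(s,t')$ with $t'>t$. Then $Y=100s+20$ and $Y'=100s+10$, so $y>Y>Y'+3$ and $x<100t+1<X'$.

$\bullet$ $\epsilon=(s',t)$ with $s'>s$. Then $X=100t-10$, so $y<Y+4<100s'$.

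$\bullet$ $\epsilon=(s',t)$ with $s'<s$. Then $X=100t-20$ and $X'=100t-10$, so $x<X+4<X'$ and $y>100s>Y'+3$.

This proves the claim.

\noindent{\sc Step 3.} \emph{The set $K$.} Let $\mathcal T$ be any set of double links. We let $K$ consist of the following points:

(i) all $z_{i,i+3}$;

(ii) those $z_{i,i+2}$ for which $(c_i,c_{i+2})\notin\mathcal T$;

(iii) for each pair $a<c$ in $P$ not contained in a strip, one point of $[a,c]$ lying in no strip.

The points in (iii) exist because both sides of $[a,c]$ cross a gap between strips. By (\ref{chain}), (\ref{mark}) and the claim, the non-zero $e_{ac}$ in $A=A(P,K)$ are indexed precisely by the links and the members of $\mathcal T$. By (\ref{chain}), the only non-zero products of basis elements are those of two consecutive links forming a member of $\mathcal T$.

\noindent{\sc Step 4.} \emph{Counting.} Let $\mathcal G$ be the graph whose vertices are the links, say $k$ in number, and whose edges are the double links. The subgroup $1+A^2$ is central in $1+A$ with abelian quotient, and its linear characters correspond to the linear functionals $\phi$ on $A^2$. If the form $\phi(xy-yx)$ on $A/A^2$ has rank $2r$, then there are $q^{k-2r}$ irreducible characters over $\phi$, all of degree $q^r$. Thus $q^{2r-k}n_r(A)$ counts the alternating matrices of rank $2r$ with support contained in $\mathcal T$. It lies in $\mathcal N$ by Proposition \ref{interp}. Inclusion and exclusion over $\mathcal T$ gives $a_r(\mathcal G)\in\mathcal N$ for all $r$.

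Finally, $\mathcal G$ is obtained from $\Delta$ by inserting four vertices into each edge. Two contractions per edge recover $\Delta$, so the result follows from Lemma \ref{contract}.
\end{proof}

\section{The number of constituents of a basic module}

\begin{theorem}\label{univ}
Let $k,l\geq2$, $r\geq0$ and $\Sigma\subseteq\{1,\dots,k\}\times\{1,\dots,l\}$. The number of $k\times l$ matrices over $F_q$ with rank $r$ and support exactly $\Sigma$ is a function in $\mathcal N$.
\end{theorem}

\begin{proof}
This number is $a_r(\mathcal G)$, where $\mathcal G$ is the bipartite graph defined by $\Sigma$. Take a path on $2l-1$ vertices for each row and a path on $2k-1$ vertices for each column. For $(i,j)\in\Sigma$, join vertex $2j-1$ of the path of row $i$ to vertex $2i-1$ of the path of column $j$. Number the vertices consecutively along the paths, with the rows first. The resulting graph satisfies the hypotheses of Proposition \ref{plane}. Any two paths are joined by at most one edge, so we may contract successively at the vertices in even position on each path. This yields $\mathcal G$, and Lemma \ref{contract} applies.
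\end{proof}

It remains to choose $\Sigma$. We use von Staudt's classical method of encoding an equation by incidences.

\begin{lemma}\label{staudt}
There is $\Sigma$ such that, for all sufficiently large primes $p$, a matrix over $F_p$ with rank $3$ and support $\Sigma$ exists if and only if $2$ is a cube modulo $p$.
\end{lemma}

\begin{proof}
Put $A(x)=(1:-x:0)$, $B(y)=(0:1:-y)$ and $C(z)=(1:0:-z)$. These points are collinear if and only if $z=xy$. Let $\tau=\sqrt[3]2$. Let $\mathcal P$ be the subset of the real projective plane consisting of the frame $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$, the points
$$
A(1),\ B(1),\ C(2),\ A(\tau),\ B(\tau),\ C(\tau),\ A(\tau^2),\ C(\tau^2),
$$
and the finitely many rational points used in a construction of $A(1),B(1),C(2)$ from the frame by joining and intersecting. Index rows by $\mathcal P$ and columns by the lines joining two points of $\mathcal P$. Let $\Sigma$ be the set of non-incident pairs.

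A \emph{realization} over $F_p$ is a family of vectors $v_x\in F_p^3$, $x\in\mathcal P$, such that three distinct points are collinear exactly when their vectors are dependent. A realization gives a matrix $(\phi_\ell(v_x))$ of rank 3 and support $\Sigma$, where $\phi_\ell$ is an equation of the line corresponding to $\ell$. Conversely, factor a matrix of rank 3 and support $\Sigma$ as $(\phi_\ell(v_x))$. The vectors of three points on $\ell$ are killed by $\phi_\ell\neq0$, so they are dependent. Three non-collinear points and the three lines joining them give a monomial submatrix, so their vectors are independent. Thus we obtain a realization.

If $2$ is a cube modulo $p$, there is a homomorphism $\Z[\tau]\to F_p$. For large $p$ it sends none of the finitely many relevant non-zero determinants to $0$, and so yields a realization.

Conversely, take a realization and put its frame in standard position. For large $p$, the construction forces $A(1),B(1),C(2)$ to keep their coordinates. The images of the other listed points lie on the same coordinate lines as before, and differ from the coordinate points. In particular, $A(\tau)$ is sent to $A(\sigma)$ for some $\sigma\in F_p$. The collinear triples
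$$
\{A(\tau),B(1),C(\tau)\},\quad\{A(1),B(\tau),C(\tau)\},
$$
$$
\{A(\tau),B(\tau),C(\tau^2)\},\quad\{A(\tau^2),B(1),C(\tau^2)\}
$$
show in turn that $C(\tau),B(\tau),C(\tau^2),A(\tau^2)$ are sent to $C(\sigma),B(\sigma),C(\sigma^2),A(\sigma^2)$. As $A(\tau^2),B(\tau),C(2)$ are collinear, $\sigma^3=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $h(q)$ count the matrices of rank 3 whose support is the set $\Sigma$ of Lemma \ref{staudt}. By Theorem \ref{univ}, $h$ is a finite sum $\sum_ic_iN_{D_i,e_i}$. Suppose none of the pairs $(D_i,e_i)$ has the stated property. Then there is a multiple $d$ of 3 such that $h(p)$ agrees with a rational function at all large primes $p\equiv1\pmod d$.

The Galois group of $t^3-2$ over $\Q$ is non-abelian, so this polynomial is irreducible over the $d$th cyclotomic field. By Chebotarev's density theorem, $2$ is a cube modulo infinitely many primes $p\equiv1\pmod d$, and is a non-cube modulo infinitely many others. By Lemma \ref{staudt}, our rational function is non-zero and has infinitely many zeros, a contradiction.
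\end{proof}

\end{document}
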